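\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Radiative transition of a super-high-energy neutrino\\
in the Coulomb field of a nucleus beyond the local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transition $\nu_i\to\nu_j\gamma$, $i\ne j$, in the field of a nucleus of radius $r_N$ is calculated in the Standard Model at one loop and to first order in the field, with the $W$ propagator retained. The local limit used in earlier calculations misses the leading term, because the GIM cancellation is lifted at the threshold of $\nu\gamma\to\tau W$. For $E_\nu\gtrsim m_W^2r_N\sim100$~TeV the cross-section is proportional to $Z^2\alpha^3G_F^2\,m_Wm_\tau|K_{i\tau}K^*_{j\tau}|^2$, with a coefficient given by an explicit integral of elementary functions. It contains no neutrino masses and, up to logarithms, exceeds the local result by the factor $m_Wm_\tau r_N^2$. The same threshold makes the total photon yield of a $\nu_i$ beam depend on $|K_{i\tau}|^2$ at first order in $m_\tau/m_W$.
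\end{abstract}

Neutrino oscillations measure the lepton mixing angles together with the neutrino mass splittings. It is natural to look for a process in which the mixing matrix $K$ appears without the neutrino masses. Gvozdev, Mikheev and Vassilevskaya \cite{GMV} proposed the transition $\nu_i\to\nu_j\gamma$ in the Coulomb field of a nucleus of charge $Z$. From the decay rate in a constant crossed field \cite{GMV2} they obtained a cross-section proportional to $Z^2\alpha^3G_F^2(E/r_N)(1-m_j^4/m_i^4)|K_{i\tau}K_{j\tau}^*|^2$, where $E$ is the neutrino energy.

That estimate rests on two approximations. The first is that the field $\mathcal E$ is constant over the lepton loop. The transverse size of the loop, $(Ee\mathcal E)^{-1/3}$, is indeed small. Its extent along the beam, however, is the formation length $(E/e^2\mathcal E^2)^{1/3}$ \cite{BK}. With $e\mathcal E\simeq Z\alpha/r_N^2$ this is about $100\,r_N$ at $E=1$~TeV and $Z=20$. The nucleus should therefore be treated as a source of virtual photons, as was done by Rosenberg \cite{Ros} and by Kuznetsov and Mikheev \cite{KM}. The latter gave the amplitude of $\nu_i\gamma^*\to\nu_j\gamma^*$ and, neglecting mixing, a cross-section of order $Z^2\alpha^3G_F^2/r_N^2$ times logarithms.

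The second approximation, common to all these works, is the local limit of the weak interaction. In this limit the amplitude vanishes for real photons and massless neutrinos, by Gell-Mann's theorem \cite{GM}. This is why the small photon virtuality $r_N^{-2}$ sets the scale. Beyond the local limit, $\nu\gamma\to\nu\gamma$ is known at low energies \cite{DR} and was evaluated numerically at high energies by Abbasabadi, Devoto and Repko \cite{ADR}. They took the charged lepton mass to be small compared with all invariants and found that it drops out, so that transitions with $i\neq j$ vanish in their approximation. The related tree process $\nu\gamma\to\ell W$ on nuclei was studied in \cite{W}.

In this work we calculate the part of the high-energy amplitude that does depend on the lepton mass. Our main result, for $i\ne j$ and $E\gtrsim m_W^2r_N$, is
\begin{equation}
\sigma_{ij}\simeq\frac{Z^2\alpha^3G_F^2}{\pi^2}\;m_Wm_\tau\,
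\Phi\Big(\frac{\Gamma_W}{m_\tau}\Big)\;n\Big(\frac{m_W^2}{2E}\Big)\,
|K_{i\tau}K_{j\tau}^*|^2 ,
\label{main}
\end{equation}
where $\Gamma_W$ is the $W$ width, $\Phi$ is the positive function (\ref{Phi}), and $n$ is the equivalent photon factor (\ref{epa}). We work at one loop, to first order in the nuclear field, with massless external neutrinos. The method is an expansion by regions \cite{BS} in $\lambda=m/m_W$ at fixed $\Gamma_W/m$, where $m$ is the charged lepton mass. Leading terms are derived in the text, and neglected terms are power-counted in the Appendix. The symbol $O(\cdot)$ is understood up to powers of logarithms.

Consider first real photons, $\nu_i(p)+\gamma(k)\to\nu_j(p')+\gamma(k')$, with the usual invariants $s,t,u$. By the unitarity of $K$ the amplitude is
\begin{equation}
\mathcal M_{ij}=\sum_\ell K_{i\ell}K_{j\ell}^*\,\delta\mathcal M(m_\ell),\qquad
\delta\mathcal M(m)=\mathcal M(m)-\mathcal M(0).
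\end{equation}
As shown in the Appendix, the leading part of $\delta\mathcal M$ comes from the two box diagrams with both photons on the lepton line. After the Dirac matrices of the two $W$ vertices are contracted, the direct box reads
\begin{equation}
i\mathcal M=g^2e^2\!\int\!\frac{d^4l}{(2\pi)^4}\,
\frac{\bar\nu(p')(\hat l-\hat k+m)\,\hat\epsilon\,(\hat l+m)\,\hat\epsilon'^*(\hat l-\hat k'+m)\,\nu(p)}
{[(l-k)^2-m^2]\,[l^2-m^2]\,[(l-k')^2-m^2]\,[(p+k-l)^2-M^2]},
\label{box}
\end{equation}
where the spinors are left-handed, $\epsilon$ and $\epsilon'$ are the photon polarizations, and $M^2=m_W^2-im_W\Gamma_W$ \cite{FK}. With Feynman parameters $a_0+a_1+a_2+w=1$ it becomes
\begin{equation}
\begin{gathered}
\mathcal M=\frac{\mathcal N}{2}\int da_1da_2\,dw\left[\frac{N_0}{D^2}-\frac{N_2}{2D}\right],
\qquad \mathcal N=\frac{g^2\alpha}{2\pi}=\frac{2\sqrt2}{\pi}\,\alpha G_Fm_W^2,\\
D=(1-w)m^2+w(M^2-a_0s)-a_1a_2t .
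\end{gathered}
\label{feyn}
\end{equation}
Here $N_0$ is the numerator of (\ref{box}) at $l=a_1k+a_2k'+w(p+k)$, and $N_2$ is its part quadratic in the shifted momentum $L$, with $L^\mu L^\nu\to g^{\mu\nu}$. The denominator is sensitive to $m$ in two regions:
\begin{itemize}
\item forward scattering, where $|t|\sim m^2$ and $w\sim\lambda^2$;
\item the threshold, where $|s-m_W^2|\sim mm_W$ and $w,a_1,a_2\sim\lambda$, at any angle.
\end{itemize}

We begin with the forward region, $\Delta^2=-t\ll s$. Choose $\epsilon p=\epsilon'p=0$, replace $\bar\nu(p')$ by $\bar\nu(p)$, and put $y=1-x=(lp)/(kp)$. Integration over the conjugate light-cone component of $l$ picks up the pole $l^2=m^2$ for $0<y<1$. The other denominators become $-(\kappa^2+m^2)/y$, $-(\kappa'^2+m^2)/y$ and $xs-M^2$, where $\vec\kappa=\vec l_\perp$ and $\vec\kappa'=\vec\kappa+y\vec\Delta$. The numerator is a product of two standard light-cone vertices $\gamma\to\ell\bar\ell$ \cite{LB} and equals $2sS/y$. For the photon helicities $(++)$, $(--)$ and $(\pm\mp)$ respectively,
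\[
S=x^2\,\vec\kappa\cdot\vec\kappa'+m^2,\qquad y^2\,\vec\kappa\cdot\vec\kappa',\qquad
-xy\,(\kappa_1\pm i\kappa_2)(\kappa_1'\pm i\kappa_2').
\]
Terms proportional to $\vec\kappa\times\vec\kappa'$ integrate to zero and have been omitted. The mass-dependent part of the direct box is thus that of
\begin{equation}
\mathcal N s\int_0^1\frac{dy}{M^2-xs}\int\frac{d^2\kappa}{\pi}\,\frac{S}{(\kappa^2+m^2)(\kappa'^2+m^2)} .
\label{lc}
\end{equation}
The inner integrals are the generalized parton distributions of the photon \cite{GPD}. Combining the two denominators with a parameter $a$ and subtracting the value at $m=0$, we find that the numerator $\vec\kappa\cdot\vec\kappa'$ gives $A$, while $m^2$ and the helicity-flip product give $B$ (the latter up to a phase). These ``form-factors'' are
\begin{equation}
\begin{aligned}
B(v)&=\int_0^1\frac{da}{1+4a(1-a)v^2}=\frac{2\eta}{\sinh2\eta},\qquad \sinh\eta=v,\\
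A(v)&=B(v)-\int_0^1da\,\ln\Big[1+\frac1{4a(1-a)v^2}\Big]=2\ln 2v-2\eta\coth2\eta ,
\end{aligned}
\label{AB}
\end{equation}
taken at $v=y\Delta/2m$. The crossed box follows by $s\to-s$ and reversal of the helicities. With $r=s/M^2$, and up to a phase in the last line,
\begin{equation}
\begin{aligned}
\delta\mathcal M_{++}(r)&=\delta\mathcal M_{--}(-r)=\mathcal N r\int_0^1dy\left[\frac{x^2A+B}{1-xr}-\frac{y^2A}{1+xr}\right],\\
\delta\mathcal M_{\pm\mp}(r)&=2\mathcal N r^2\int_0^1dy\,\frac{x^2yB}{1-x^2r^2}.
\end{aligned}
\label{fwd}
\end{equation}

Three known results check these expressions. The Mellin transforms $\tilde B(z)=\int_0^\infty v^{z-1}B\,dv$ and $\tilde A(z)$ follow from (\ref{AB}):
\[
\tilde B=\frac{\pi\,\Gamma^2(1-z/2)}{2^{z+1}\,\Gamma(2-z)\sin(\pi z/2)},\qquad
\tilde A=\Big(1-\frac2z\Big)\tilde B .
\]
Since $\int_0^1dy\,y^{-z}[(1-2y)(1-2/z)+1]=0$, the term linear in $r$ vanishes at every $\Delta$, as Gell-Mann's theorem requires. At $\Delta\to0$ the next term contains $\frac13\mathcal Nr^2\ln m^{-2}$, in agreement with \cite{DR}. Finally, at $\Delta\to0$ and $\Gamma_W\to0$ the optical theorem gives the coefficients of $\ln m^{-2}$ in the polarized cross-sections of $\nu\gamma\to\ell W$. They are $2\sqrt2\alpha G_Fx^3$ and $2\sqrt2\alpha G_Fx(1-x)^2$ with $x=m_W^2/s$, as in Eqs.~(24) and (25) of \cite{ADR}.

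The cross-section for one lepton loop, without the mixing factor, is
\[
\sigma_\gamma(s)=\frac1{32\pi s^2}\int dt\sum_{\rm hel}|\delta\mathcal M|^2 .
\]
For $m^2\ll s\ll m_W^2$ it has a closed form. The non-flip and flip amplitudes reduce to $\mathcal Nr^2f$ and $\mathcal Nr^2h$, whose Mellin transforms in $\Delta/2m$ are
\[
\tilde f=-\frac{2(8-5z+z^2)}{z(2-z)(3-z)(4-z)}\,\tilde B,\qquad
\tilde h=\frac{4}{(2-z)(3-z)(4-z)}\,\tilde B .
\]
Parseval's formula on the line $z=1+i\mu$ then gives
\begin{equation}
\sigma_\gamma\simeq\frac{4C}{\pi^3}\,\alpha^2G_F^2m^2\,\frac{s^2}{m_W^4},
\label{low}
\end{equation}
\[
C=\frac{\pi^2}{4}\int_{-\infty}^{\infty}\frac{d\mu}{\mu}\,\frac{\sinh(\pi\mu/2)}{\cosh^3(\pi\mu/2)}\,
\frac{20+5\mu^2+\mu^4}{(1+\mu^2)^2(4+\mu^2)(9+\mu^2)}
=\frac75\zeta(3)-\frac{\pi^4}{360}+\frac{83}{240}\simeq1.76 .
\]
The last step uses partial fractions in $\mu^2$ and the integral
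\[
\int_{-\infty}^\infty\frac{\mu\,d\mu}{c^2+\mu^2}\,\frac{\sinh(\pi\mu/2)}{\cosh^3(\pi\mu/2)}=\frac2{\pi^2}\sum_{k\ge0}\Big(k+\frac{1+c}2\Big)^{-3}.
\]

As $r\to1$, small $y$ dominate in $\delta\mathcal M_{++}$, which becomes a function of $|1-r|\Delta/m$. The range of $t$ then widens and $\sigma_\gamma$ grows as $m^2/|1-r|^2$. The integral over $s$ is therefore dominated by the threshold, to which we now turn. Put
\[
\xi=-\frac ts,\qquad \Omega=\frac{s-M^2}{2mm_W}=\omega+\frac{i\beta}2,\qquad \beta=\frac{\Gamma_W}{m}.
\]
Here $l$ is of order $m$, and the numerator of (\ref{box}) reduces to $\bar\nu\,\hat k\hat\epsilon\,\hat l\,\hat\epsilon'^*\hat k'\nu$. Because $\hat k\hat\epsilon\hat k=\hat k'\hat\epsilon'^*\hat k'=0$, only the term $wp$ in $l$ contributes:
\[
N_0=wT,\qquad T=\bar\nu(p')\,\hat k\hat\epsilon\,\hat p\,\hat\epsilon'^*\hat k'\,\nu(p).
\]
The terms with $N_2$ or with $m^2$ in the numerator are smaller by a factor $\lambda$. The structure $T$ is gauge invariant. The matrices $\hat k\hat\epsilon$ and $\hat\epsilon'^*\hat k'$ are chiral, so $T$ is nonzero only for the helicities $(++)$. In spinor products, $|T|=2|\langle p'k\rangle\langle kp\rangle[pk'][k'p]|=2s^2(1-\xi)^{3/2}$. Hence, up to a phase,
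\begin{equation}
\delta\mathcal M_{++}=\mathcal N(1-\xi)^{3/2}I,\qquad
I=\int_0^\infty\! da_1da_2\,w\,dw\left[\frac1{(\lambda^2+D_0)^2}-\frac1{D_0^2}\right],
\label{thr}
\end{equation}
where $D_0=w(w+a_1+a_2-2\lambda\Omega)+\xi a_1a_2$.

To evaluate $I$, set $a_k=wb_k$ and $X=1+b_1+b_2+\xi b_1b_2$. Then $D_0=Xw^2-2\lambda\Omega w$, and the measure $db_1db_2$ becomes $\xi^{-1}\ln[1+\xi(X-1)]\,dX$. An integration by parts in $X$ and the rescaling $w\to\lambda w/\sqrt X$ give
\begin{equation}
I=\int_1^\infty\frac{dX\;\psi(\Omega/\sqrt X)}{X[1+\xi(X-1)]},\qquad
\psi(\Omega)=\int_0^\infty\! dw\left[\frac{w}{1-2\Omega w+w^2}-\frac1{w-2\Omega}\right].
\label{Ipsi}
\end{equation}
The function $\psi$ is analytic off the positive real axis and falls as $\Omega^{-2}\ln\Omega$. On that axis ${\rm Im}\,\psi/\pi=\rho_0(\omega)=\theta(\omega-1)\,\omega/\sqrt{\omega^2-1}-1$, and $\int_0^\infty\rho_0\,d\omega=0$. The $X$ integral of $\rho_0$ is elementary after the substitution $\omega/\sqrt X=\cosh\varphi$. We obtain
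\begin{equation}
I=\int_0^\infty\frac{\rho(\omega',\xi)\,d\omega'}{\omega'-\Omega},\qquad
\rho(\omega,\xi)=\frac{\ln\xi+2\theta(\omega-1)\,(Y-\eta\tanh\eta\,\coth Y)}{1-\xi},
\label{rho}
\end{equation}
where now $\cosh Y=\omega$ and $\sinh\eta=\sqrt\xi\,\sinh Y$. Note that $\int_0^\infty\rho\,d\omega=0$.

The amplitude is of order $\mathcal N$ at all angles: within the threshold region there is no GIM suppression. For $\omega\gg1$ and $\xi\ll1$ one has $\rho\to2\ln(2\sinh\eta)-2\eta\tanh\eta=A+B$, so (\ref{rho}) joins on to (\ref{fwd}). At $\xi\to0$ the massive-lepton part of $\rho$ is $2Y$, which is the threshold limit of Eq.~(24) of \cite{ADR}.

We now integrate over the threshold, using $ds/s=2\lambda\,d\omega$. The integral of $|I|^2$ over $\omega$ is done by residues:
\begin{equation}
\int\frac{ds}{s}\,\sigma_\gamma(s)\simeq\frac{\pi\mathcal N^2\lambda}{8m_W^2}\,\Phi(\beta)
=\frac{\alpha^2G_F^2}{\pi}\,m_Wm\,\Phi(\beta),
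\label{area}
\end{equation}
\begin{equation}
\begin{aligned}
\Phi(\beta)&=\frac1{2\pi^2}\int_0^1d\xi\,(1-\xi)^3\int_{-\infty}^\infty d\omega\,|I|^2\\
&=\frac\beta\pi\int_0^1d\xi\,(1-\xi)^3\int_0^\infty\!\!\int_0^\infty
\frac{\rho(\omega_1,\xi)\,\rho(\omega_2,\xi)}{(\omega_1-\omega_2)^2+\beta^2}\,d\omega_1d\omega_2 .
\end{aligned}
\label{Phi}
\end{equation}
The Lorentzian kernel has the Fourier transform $e^{-\beta|\sigma|}$, with $\sigma$ conjugate to $\omega_1-\omega_2$, so $\Phi$ is positive and decreases with $\beta$. It is finite at $\beta=0$, because $\int d\xi\,(1-\xi)^3\rho^2=O(\omega^{-2})$. The interval $0<\omega<1$ alone shows that $\Phi(0)>\int_0^1(1-\xi)\ln^2\xi\,d\xi=7/4$. All other values of $s$ add $O(\alpha^2G_F^2m^2)$ to (\ref{area}), which is smaller by a factor $\lambda$. For the muon $|\Omega|\ge\Gamma_W/2m_\mu\gg1$, and the fall of $\psi$ suppresses its contribution by $O(m_\mu^2/m_\tau^2)$. The $\tau$ loop therefore dominates.

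Let us return to the nucleus. The amplitudes above vary on the scale $m_\tau$, which is much larger than the momentum $Q\sim1/r_N$ of a Coulomb photon. The equivalent photon formula \cite{EPA} then applies:
\begin{equation}
\begin{gathered}
\sigma_{ij}\simeq\frac{Z^2\alpha}{\pi}\,|K_{i\tau}K^*_{j\tau}|^2\int\frac{ds}{s}\,n\Big(\frac s{2E}\Big)\,\sigma_\gamma(s),\\
n(q)=\int_{q^2}^\infty\frac{dQ^2}{Q^2}\Big(1-\frac{q^2}{Q^2}\Big)F^2(Q),
\end{gathered}
\label{epa}
\end{equation}
where $F$ is the charge form factor. For $E\gtrsim m_W^2r_N$ the function $n$ is constant across the threshold region, and (\ref{area}) gives Eq.~(\ref{main}). The relative corrections are of the orders
\[
\frac{m_\tau}{m_W},\qquad \frac{m_\mu^2}{m_\tau^2},\qquad \frac1{m_Wm_\tau r_N^2},\qquad \frac{m_\tau^3}{m_W^3}\ln\frac{E}{m_W^2r_N}.
\]
There is no factor $1-m_j^4/m_i^4$, since the nucleus supplies the momentum and either ordering of the masses is allowed. The photon has positive helicity, energy $\xi E$ and transverse momentum $m_W\sqrt{\xi(1-\xi)}$. Its spectrum is the integrand of (\ref{Phi}) in $\xi$.

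At lower energies, when $F$ is negligible at $Q\sim m_W^2/2E$, we use (\ref{low}) and $\int_0^\infty q\,n(q)\,dq=\frac14\int dQ^2F^2$. The nonlocal contribution is then
\begin{equation}
\frac{4C}{\pi^4}\,Z^2\alpha^3G_F^2\,\frac{m_\tau^2E^2}{m_W^4}\,|K_{i\tau}K^*_{j\tau}|^2\int_0^\infty dQ^2F^2(Q).
\end{equation}
In power counting it overtakes the local term at $E\sim m_W^2/m_\tau\simeq4$~TeV. The large logarithms in the local term postpone the actual crossing to tens of TeV.

As an illustration, take a uniformly charged sphere, $F=3j_1(Qr_N)/(Qr_N)$. The Weber--Schafheitlin integral gives $\int dQ^2F^2=9/2r_N^2$ and, for $qr_N\ll1$, $n\simeq2[\frac54-\gamma_E-\ln(2qr_N)]$. A coarse quadrature by hand, used only for the numerical estimates, gives $\Phi\approx1.2$ at the physical value $\beta=1.17$. For $E\gg m_W^2r_N$, where $m_W^2r_N\simeq130$~TeV at $r_N=4$~fm,
\begin{equation}
\sigma_{ij}\approx7\cdot10^{-43}\,Z^2\left[\ln\frac{E}{m_W^2r_N}+0.67\right]|K_{i\tau}K^*_{j\tau}|^2\quad({\rm cm}^2).
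\end{equation}
Comparison with the leading-logarithmic estimate (\ref{loc}) of the local term shows the size of the enhancement:
\begin{equation}
R=\frac{\sigma_{ij}}{\sigma_{ij}^{\rm loc}}\sim\frac{8\pi^2}{9}\,
\frac{m_Wm_\tau r_N^2\,\Phi\,n}{\ln^2(m_\tau^2r_N^2)\,\ln^2(m_W^2/m_\tau^2)}\approx2\cdot10^2\,n .
\end{equation}

It remains to ask what a count of photons would measure. The final neutrino is not observed, so the channel $j=i$ must be included. The amplitude is diagonal in flavor, and unitarity gives $\sum_j\sigma_{ij}=\sum_\ell|K_{i\ell}|^2\sigma_\ell$, where $\sigma_\ell$ is the cross-section for $\nu_\ell$ and does not contain $K$. A short-baseline beam of definite flavor therefore carries no information on the mixing. A beam that has decohered into mass eigenstates does, through the difference between $\sigma_\tau$ and the cross-section $\sigma_0$ for a massless lepton.

This difference involves the interference of $\delta\mathcal M$ with $\mathcal M(0)$, and it too is fixed by the threshold region. The massless term of (\ref{Ipsi}) shows that there
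\[
\mathcal M_{++}(0)=\mathcal N(1-\xi)^{3/2}\left[\frac{\ln\xi}{1-\xi}\,\ln(-\Omega)+H(\xi)\right],
\]
where $H$ comes from hard momenta and does not depend on $\Omega$. Multiply the complex conjugate of the bracket by (\ref{rho}) and close the $\omega$ contour in the lower half-plane. The result is $2\pi i\int d\omega'\rho\,[(1-\xi)^{-1}\ln\xi\,\ln(i\beta-\omega')+H^*]$. The unknown $H$ drops out because $\int\rho\,d\omega'=0$, and the real part reduces to an integral of $\rho\arctan(\omega'/\beta)$. Using
\[
\chi(b)=\int_0^\infty\rho_0(\omega)\arctan\frac\omega b\,d\omega=\sqrt{1+b^2}\,{\rm arsinh}\,b-b\ln2b>0,
\]
we find
\begin{equation}
\sum_j\sigma_{ij}\simeq\sigma_0+|K_{i\tau}|^2\,\frac{Z^2\alpha^3G_F^2}{\pi^2}\,m_Wm_\tau\,
\big[\Phi(\beta)+\Psi(\beta)\big]\,n\Big(\frac{m_W^2}{2E}\Big),
\label{yield}
\end{equation}
\[
\Psi(\beta)=\frac2\pi\int_0^1d\xi\,(1-\xi)^2\ln\frac1\xi\int_1^\infty\frac{dX\;\chi(\beta/\sqrt X)}{\sqrt X\,[1+\xi(X-1)]}>0 .
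\]
The interference outside the threshold region is of relative order $m_\tau/m_W$. It carries several logarithms, including $\ln E$, so (\ref{yield}) may be numerically less accurate than (\ref{main}).

Thus the mass-independent sensitivity to lepton mixing sought in \cite{GMV} exists, with the same factor $|K_{i\tau}K_{j\tau}^*|^2$ in the transition rate. Its size, however, is set by $m_Wm_\tau$ rather than by $E/r_N$ or $r_N^{-2}$. We have not included higher orders in $Z\alpha$, radiative corrections other than the $W$ width, or photon emission by the nucleus itself. The cross-section remains many orders of magnitude below the charged-current one, and we do not claim that it can be measured at present.

\section*{Appendix}

We use the nonlinear Feynman gauge of \cite{DR,ADR}, which has no $\gamma W\phi$ vertex. Diagrams with the Goldstone boson $\phi$ carry an explicit factor $\lambda^2$. The $W$ diagrams with one or both photons on the $W$ line have the denominators
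\[
\begin{aligned}
D_1&=(a_0+a_1)m^2+w_1(M^2-a_0s)+w_2(M^2-a_1u),\\
D_2&=a_0m^2+w_1(M^2-a_0s)+(w_2+w_3)M^2-w_2w_3t,
\end{aligned}
\]
and their crossed versions. The $w_k$ belong to the $W$ propagators, and the seagull diagram has $w_1=0$.

Away from the threshold, a zero of $M^2-a_0s$ is not at the endpoint and is avoided by deforming the contour. Then $|D_{1,2}|\gtrsim m^2+m_W^2\sum w_k$. Mass-dependent terms analytic in $m^2$ are $O(\lambda^2)$, and non-analytic ones can come only from $w_k\sim\lambda^2$. In units $m_W=1$ this region gives $\int d^3w/D_2^2=O(\lambda^2)$ and $\int d^2w/D_1^2=O(1)$. In the second case the numerator is $O(\lambda^2)$: at $w_k=0$ both lepton momenta are parallel to $k$, we have $\hat k\hat\epsilon\hat k=0$, and chirality removes odd powers of $m$. Terms with one power of the denominator fewer are also $O(\lambda^2)$.

At the threshold $w_1\sim1-a_0\sim\lambda$, the other $w_k$ are of order $\lambda^2$, $D_{1,2}\sim\lambda^2$, and the numerators are $O(\lambda)$. The two types of diagram are then $O(\lambda)$ and $O(\lambda^2)$, while (\ref{thr}) is $O(1)$.

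In the box (\ref{feyn}), the same identity makes $N_0$ at $w=m=0$ proportional to $a_1a_2$. It also vanishes to second order in the scattering angle. Hence $N_0=O\big(s(m^2+ws+a_1a_2|t|)\big)$ and $N_2=O(s)$. Away from the threshold it follows that
\[
\Big|\frac{\partial\mathcal M}{\partial m^2}\Big|\lesssim\mathcal Ns\int\frac{da_1da_2\,dw}{|D|^2}
\lesssim\mathcal N|r|\int\frac{da_1da_2}{m^2+a_1a_2|t|},
\]
so that $\delta\mathcal M=O(\mathcal Nrm^2/t)$ for $|t|\gg m^2$. For $|r|\ll1$ Gell-Mann's theorem supplies a further factor $r$. The integral over $t$ therefore converges within the forward region. In (\ref{lc}) we dropped $t/s$ and a term $(\kappa^2+m^2)/y$ in the $W$ denominator. The latter affects $\delta\mathcal M$ at leading order only for $|1-r|\lesssim\lambda$, where (\ref{thr}) includes it.

For $|r|\gg1$, Eq.~(\ref{fwd}) gives $\sigma_\gamma=O(\alpha^2G_F^2m^2/r^2)$. The $O(\lambda^2)$ terms include the exchange of two $W$ bosons in the $t$ channel, whose amplitude grows as $s$. They give a constant cross-section $O(\alpha^2G_F^2m^4/m_W^2)$, which is the origin of the last correction listed after (\ref{epa}).

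Finally, let $k^2=-Q^2$. The first denominator of the inner integral in (\ref{lc}) becomes $\kappa^2+m^2+xyQ^2$, and a longitudinal photon, with a vertex proportional to $2xyQ$, also contributes. For $\Delta\gg Q$ the transverse amplitudes change by $O(\mathcal NrQ^2/\Delta^2)$, and the longitudinal one is $O(\mathcal NrQ/\Delta)$. Both add $O(\alpha^2G_F^2Q^2)$ to $\sigma_\gamma$, and hence $O(Z^2\alpha^3G_F^2/r_N^2)$ to $\sigma_{ij}$. The whole local result is contained in this remainder.

Its largest logarithms come from longitudinal photons with $m_\tau^2\ll\Delta^2\ll s$. For these, Eq.~(7) of \cite{KM} gives, after the GIM subtraction, $|\delta\mathcal M|\simeq2\alpha G_FsQ\ln(m_\tau^2/Q^2)/\pi\Delta$ for each final helicity. Integrating over the range $m_\tau^2<\Delta^2<s<m_W^2$, in which the local limit holds, we obtain for a uniform sphere
\begin{equation}
\sigma^{\rm loc}_{ij}\sim\frac{9}{8\pi^4}\,\frac{Z^2\alpha^3G_F^2}{r_N^2}\,
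\ln^2(m_\tau^2r_N^2)\,\ln^2\frac{m_W^2}{m_\tau^2}\;|K_{i\tau}K^*_{j\tau}|^2 .
\label{loc}
\end{equation}

\end{document}
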